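# The sharp rank bound and the duality problem for $A$-hypergeometric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge 3$ we prove that the rank of an $A$-hypergeometric system with $d$ Euler operators is less than $\binom{d-1}{\lfloor (d-1)/2\rfloor}\operatorname{vol}(A)$, and that this constant is optimal. This settles the problem, going back to Saito, Sturmfels and Takayama, of how large the ratio of rank to volume can be. We also determine exactly when the holonomic dual of an $A$-hypergeometric system is again $A$-hypergeometric. This proves one implication of a conjecture of Walther and disproves the other. Both results use a combinatorial model of the system that is valid for every parameter.

## 1. Introduction

Let $A$ be an integer $d\times n$ matrix with distinct nonzero columns $a_1,\dots,a_n$. As usual, we assume that the columns generate $L=\mathbb Z^d$ and that the cone $C=\mathbb R_{\ge0}A$ contains no line. Put $Q=\mathbb NA$. Let $D$ be the Weyl algebra in $x_1,\dots,x_n$, let $R=\mathbb C[\partial_1,\dots,\partial_n]$, and let $S=\mathbb C[Q]=R/I_A$. The *$A$-hypergeometric*, or *GKZ*, system with parameter $\beta\in\mathbb C^d$ is
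$$M_A(\beta)=D/D\,(I_A,\;E_1-\beta_1,\dots,E_d-\beta_d),\qquad E_i=\sum_j a_{ij}x_j\partial_j .$$
Its *rank* is the dimension of $\mathbb C(x)\otimes_{\mathbb C[x]}M_A(\beta)$ over $\mathbb C(x)$. Equivalently, it is the number of independent holomorphic solutions near a general point.

Let $\operatorname{vol}(A)$ be $d!$ times the Euclidean volume of $\Delta=\operatorname{conv}(A\cup\{0\})$. The rank is always at least $\operatorname{vol}(A)$, with equality for generic $\beta$ [Ad, SST, MMW]. If it is larger, $\beta$ is called *rank-jumping*. The matrix $A$ is *homogeneous* if its columns lie in an affine hyperplane missing $0$.

### 1.1. Rank

The best previously known results are the following.

- In general, $\operatorname{rank}M_A(\beta)\le 4^{d+1}\operatorname{vol}(A)$ [BFM]. For homogeneous $A$ the constant $4^d$ suffices [SST].
- For $d=2$ the sharp bound is $\operatorname{vol}(A)+1$ [CDD].
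- For $d=3$, Berkesch and Fernández-Fernández proved the sharp inequality $\operatorname{rank}<2\operatorname{vol}(A)$ [BF2].
- The ratio rank/volume can grow exponentially in $d$ [Fe]. The best known examples have $(\operatorname{rank}/\operatorname{vol})^{1/d}$ approaching $4^{1/5}\approx1.32$ [BF1]. Finding the supremum of this quantity is posed as an open problem in [BF1].

There is a general rank formula [Be], but it involves alternating signs and has not led to strong upper bounds.

Write $w_m=\binom{m}{\lfloor m/2\rfloor}$.

**Theorem A.** *Let $d\ge3$. For all $A$ and $\beta$,*
$$\operatorname{rank}M_A(\beta)<w_{d-1}\operatorname{vol}(A).$$
*For every $d\ge 3$, the supremum of $\operatorname{rank}M_A(\beta)/\operatorname{vol}(A)$ equals $w_{d-1}$. It is approached already with $\beta=0$.*

Since $w_{d-1}\sim 2^d/\sqrt{2\pi d}$, the supremum asked for in [BF1] is exactly $2$. For homogeneous matrices we determine the optimal coefficient of the volume exactly when $d$ is even, and to within $1/2$ when $d$ is odd.

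**Theorem A′.** *Let $d\ge4$. Put $\epsilon_d=0$ for $d$ even and $\epsilon_d=1/2$ for $d$ odd. If $A$ is homogeneous, then*
$$\operatorname{rank}M_A(\beta)\le (w_{d-2}+\epsilon_d)\operatorname{vol}(A)+d\,w_d .$$
*There are homogeneous $A$ of arbitrarily large volume with $\operatorname{rank}M_A(0)\ge (w_{d-2}-o(1))\operatorname{vol}(A)$.*

### 1.2. Duality

For a holonomic module $M$, let $M^*$ be its holonomic dual pulled back along $x\mapsto-x$. The sign change is immaterial for homogeneous $A$.

Takayama conjectured that $M_A(\beta)^*$ is always a GKZ system. Walther [Wa] proved this for generic $\beta$ and for Gorenstein $S$, and disproved it for rank-jumping parameters when $d=2$. He conjectured that *the dual of $M_A(\beta)$ is a GKZ system if and only if $\beta$ is not rank-jumping*. Steiner [St] proved Takayama's conjecture for normal homogeneous $A$.

A *face* $F$ of $A$ is the set of columns lying in a face of $C$. We include $F=\emptyset$ and $F=A$. Put
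$$\mathsf E_F(\beta)=\mathbb CF\cap(Q+\mathbb ZF-\beta).$$
This is a finite union of cosets of $\mathbb ZF$. Up to sign it is the invariant introduced by Saito [Sa1]. Define also
$$\mathsf E^*_F(\beta)=\{u\in\mathbb CF\cap(L+\beta)\;:\;-u\notin \mathsf E_G(\beta)\text{ for every facet }G\supseteq F\}.$$

**Theorem B.** *For all $A$, $\beta$ and $\gamma$, we have $M_A(\beta)^*\cong M_A(\gamma)$ if and only if $\beta$ is not rank-jumping and $\mathsf E_F(\gamma)=\mathsf E_F^*(\beta)$ for every face $F$.*

**Corollary C.**

1. *If $\beta$ is rank-jumping, then the dual of $M_A(\beta)$ is not a GKZ system.*
2. *The converse is false, even for $d=2$ and $S$ Cohen–Macaulay. It is also false for homogeneous $A$ with $d=3$.*
3. *If $\operatorname{Spec}S$ is nonsingular in codimension one, then $M_A(\beta)^*$ is a GKZ system if and only if $\beta$ is not rank-jumping.*

### 1.3. Method

We replace the shifted semigroup $Q-\beta$ by a kind of seminormalization $Y$, without changing the $D$-module (§2). Within a simplicial cone of a triangulation and a coset of its lattice, membership of a point in $Y$ depends only on the point's support. After a degeneration, the rank is therefore bounded by the total size of $\operatorname{vol}(A)$ antichains, and Sperner's theorem applies (§3). Explicit solutions show that the bound is optimal (§4). Duality is treated in §5.

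We use the Euler–Koszul complexes of [MMW], the Newton filtration as in [Ad], and degeneration to a regular triangulation as in [SST]. Our count is related to Saito's rank formula for the case where $\operatorname{conv}(A)$ is a simplex [Sa2].

## 2. A model valid for all parameters

Grade $R$ by $\deg\partial_j=a_j$, and allow $R$-modules to be graded by $\mathbb C^d$. For such a module $N$, define commuting $D$-linear endomorphisms of $D\otimes_RN=\mathbb C[x]\otimes_{\mathbb C} N$ by
$$\nabla_i(P\otimes m)=P\,(E_i+u_i)\otimes m\qquad(m\in N_u,\ 1\le i\le d).$$
Their Koszul complex $K(N)$, placed in cohomological degrees $-d,\dots,0$, is the Euler–Koszul complex of [MMW], with the parameter absorbed into the grading. Put $H(N)=H^0K(N)$. The functor $K$ preserves short exact sequences and extends to bounded complexes.

An *$A$-set* is a nonempty finite union $X$ of translates of $Q$ contained in one coset of $L$ in $\mathbb C^d$. It defines a graded $S$-module $\mathbb C[X]$ with basis $t^u$ ($u\in X$) and action $\partial_jt^u=t^{u+a_j}$. We write $H(X)$ for $H(\mathbb C[X])$. Then
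$$\nabla_i\,t^u=u_i\,t^u+\sum_ja_{ij}x_j\,t^{u+a_j},\qquad H(Q-\beta)=M_A(\beta).\tag{1}$$

For a face $F$, let $N_F$ denote the localization of $N$ at all $\partial_j$ with $a_j\in F$. Thus $\mathbb C[X]_F=\mathbb C[X+\mathbb ZF]$. Put
$$\mathsf E_F(X)=\mathbb CF\cap(X+\mathbb ZF),$$
so that $\mathsf E_F(Q-\beta)=\mathsf E_F(\beta)$.

Every finitely generated graded $S$-module has a finite *prime filtration*, whose factors have the form $\mathbb C[u+\mathbb NF]$ with $F$ a face. Call such a factor *resonant* if $u\in\mathbb CF$.

**Lemma 2.1** (cf. [MMW, §5]). *The complex $K$ of a nonresonant factor is exact. Consequently, if $N$ is a finitely generated graded $S$-module with $(N_F)_u=0$ for all faces $F$ and all $u\in\mathbb CF$, then $K(N)$ is exact.*

*Proof.* If $u\notin\mathbb CF$, choose a linear form $\ell$ vanishing on $F$ with $\ell(u)=1$. The corresponding combination of the $\nabla_i$ is the identity on $D\otimes_R\mathbb C[u+\mathbb NF]$, so the Koszul complex is exact. Since localization is exact, a module $N$ as in the statement has no resonant factors. ∎

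Fix a coset $L-\beta$. Choose $\kappa\in\mathbb R$ so that the map $\pi=\operatorname{Re}+\kappa\operatorname{Im}:\mathbb C^d\to\mathbb R^d$ satisfies
$$u\in\mathbb CF\iff\pi(u)\in\mathbb RF\qquad\text{for all }u\in L-\beta\text{ and all faces }F.\tag{2}$$
This is possible because each of the countably many pairs $(u,F)$ excludes at most one $\kappa$. For an $A$-set $X\subseteq L-\beta$, define
$$Y(X)=\bigcup_F\{u\in\mathsf E_F(X):\pi(u)\in\operatorname{relint}\mathbb R_{\ge0}F\}.$$

**Proposition 2.2.** *The set $Y(X)$ is an $A$-set, and $H(X)\cong H(Y(X))$. In particular, the sets $\mathsf E_F(X)$ determine $H(X)$.*

*Proof.* Write $Y=Y(X)$. Suppose $u\in Y$ lies in the term indexed by $F$. Then $\pi(u)+a_j$ is interior to the cone of the smallest face $F'\supseteq F\cup\{a_j\}$, and $u+a_j\in\mathsf E_{F'}(X)$. Hence $Y+Q\subseteq Y$.

Next we show that
$$\mathsf E_F(Y)=\mathsf E_F(X)=\mathsf E_F(X\cap Y).$$
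Let $f$ be a sufficiently large multiple of $\sum_{a\in F}a$. If $u\in\mathsf E_F(Y)$, then $u+f\in Y$ and $\pi(u+f)\in\operatorname{relint}\mathbb R_{\ge0}F$. So $u+f$, and hence $u$, lies in $\mathsf E_F(X)$. If $u\in\mathsf E_F(X)$, then $u+f\in X\cap Y$, so $u\in\mathsf E_F(X\cap Y)$. The inclusion $\mathsf E_F(X\cap Y)\subseteq\mathsf E_F(Y)$ is obvious.

In particular $X\cap Y$ is nonempty. By Gordan's lemma, $C\cap(L-\pi\beta)$ is a finite union of translates of $Q$. Since $S$ is Noetherian, $Y$ and $X\cap Y$ are $A$-sets.

By the displayed equalities, Lemma 2.1 applies to both $\mathbb C[X]/\mathbb C[X\cap Y]$ and $\mathbb C[Y]/\mathbb C[X\cap Y]$. Therefore $H(X)\cong H(X\cap Y)\cong H(Y)$. For the last assertion, note that $\mathsf E_A(X)$ is the coset containing $X$. ∎

## 3. The upper bounds

Put $b=\pi(\beta)$, and identify $Y(Q-\beta)$ with its image under $\pi$. By (2), this image is
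$$Y=\{u\in C\cap(L-b)\;:\;u+b\in Q+\mathbb ZF(u)\},\tag{3}$$
where $F(u)$ is the smallest face whose cone contains $u$. The identification affects only how the scalar term $u_it^u$ in (1) is written, and that term will play no role.

### 3.1. Degeneration to a triangulation

For $u\in C$ let $\nu(u)=\min\{r\ge0:u\in r\Delta\}$. This function is subadditive, and $\nu(a_j)\le1$ for all $j$.

Give every column the weight $1$ and perturb these weights slightly and generically. This produces a regular triangulation of $C$ refining the cones over the facets of $\Delta$ that miss $0$ [DRS, §2.3]. We write its maximal cones as $C_\sigma=\mathbb R_{\ge0}\sigma$ for $\sigma\in\Sigma$, where each $\sigma$ is a set of $d$ columns. It has the following properties.

- The simplices $\operatorname{conv}(\sigma\cup\{0\})$ triangulate $\Delta$. Thus $\sum_\sigma[L:\mathbb Z\sigma]=\operatorname{vol}(A)$.
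- The function $\nu$ is linear on each $C_\sigma$ and equals $1$ on $V=\bigcup_\sigma\sigma$.
- There are distinct linear forms $\ell_\sigma$ such that $\psi=\max_\sigma\ell_\sigma$ satisfies $C_\sigma=\{u\in C:\psi(u)=\ell_\sigma(u)\}$.

In particular, $\psi(u+v)\le\psi(u)+\psi(v)$ for $u,v\in C$, with equality exactly when $u$ and $v$ lie in a common $C_\sigma$. In that case, every $C_\sigma$ containing $u+v$ contains both $u$ and $v$.

Let $\mathcal N$ be the vector space with basis $e_u$ ($u\in Y$). For $v\in V$, define $z_ve_u=e_{u+v}$ if $u$ and $v$ lie in a common cone, and $z_ve_u=0$ otherwise. Put $\vartheta_i=\sum_{v\in V}v_iz_v$.

**Lemma 3.1.** $\operatorname{rank}M_A(\beta)\le\dim_{\mathbb C}\mathcal N/\sum_i\vartheta_i\mathcal N$.

*Proof.* By Proposition 2.2, the rank is the dimension of the cokernel of
$$(\nabla_1,\dots,\nabla_d):\mathbb C(x)[Y]^d\to\mathbb C(x)[Y].$$
Grade the vector space $\mathbb C(x)[Y]$ by $\nu$. Only finitely many points of $Y$ have degree below any given bound. Each $\nabla_i$ raises degrees by at most $1$, and its part of degree exactly $1$ is
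$$\nabla_i^0t^u=\sum_{j:\ \nu(u+a_j)=\nu(u)+1}a_{ij}x_j\,t^{u+a_j}.$$
By induction on the degree, monomials that span the cokernel of $\nabla^0$ also span the cokernel of $\nabla$.

In each degree, $\nabla^0$ is a finite matrix over $\mathbb C[x]$. Specializing $x$ can only increase its corank. For real $s>0$, set $x_j=s^{\psi(a_j)}$ if $a_j\in V$, and $x_j=0$ otherwise. In the basis $e_u=s^{\psi(u)}t^u$ we obtain
$$\nabla^0_ie_u=\sum_{v\in V:\ \nu(u+v)=\nu(u)+1}v_i\,s^{\psi(u)+\psi(v)-\psi(u+v)}\,e_{u+v}.$$
As $s\to0$, this tends to $\vartheta_ie_u$. The corank can again only increase in the limit. Summing over all degrees proves the lemma. ∎

### 3.2. Half-open cones

For $\sigma\in\Sigma$, write $u=\sum_{v\in\sigma}[u]^\sigma_v\,v$. We omit the superscript when $\sigma$ is clear. For a facet $G$, let $h_G$ be the primitive integral linear form that vanishes on $G$ and is nonnegative on $C$.

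We use a half-open decomposition as in [KV], directed by a vector close to $b$. Take $\xi=b+\eta$ with $\eta\in\operatorname{int}C$ small and generic. Then:

- (a) all coordinates $[\xi]^\sigma_v$ are nonzero, and $[b]_v^\sigma<0$ implies $[\xi]_v^\sigma<0$;
- (b) $h_G(b)\ge0$ implies $h_G(\xi)>0$;
- (c) the numbers $\ell_\sigma(\xi)$ are distinct.

Put
$$\operatorname{neg}(\sigma)=\{v\in\sigma:[\xi]_v<0\},\qquad Y_\sigma=\{u\in Y\cap C_\sigma:[u]_v>0\text{ for all }v\in\operatorname{neg}(\sigma)\}.$$
The set $Y_\sigma$ is stable under adding elements of $\sigma$. Call $u\in Y_\sigma$ *minimal* if $u-v\notin Y_\sigma$ for all $v\in\sigma$.

**Lemma 3.2.** *The rank of $M_A(\beta)$ is at most the total number of minimal points of the sets $Y_\sigma$.*

*Proof.* Let $u\in Y$. If $h_G(u)=0$, then $u+b\in Q+\mathbb ZG$ by (3), so $h_G(b)\ge0$. By (b), it follows that $u+\delta\xi\in\operatorname{int}C$ for small $\delta>0$. By (a), these points lie in the interior of a single cone $C_{\sigma(u)}$, and $\sigma(u)=\sigma$ if and only if $u\in Y_\sigma$. Hence the $Y_\sigma$ partition $Y$.

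We have $\psi(u+\delta\xi)=\max_\sigma(\ell_\sigma(u)+\delta\ell_\sigma(\xi))$. So among the cones containing $u$, the cone $C_{\sigma(u)}$ is the one with the largest $\ell_\sigma(\xi)$. If $z_ve_u\neq0$, then every cone containing $u+v$ contains $u$, and therefore
$$\ell_{\sigma(u+v)}(\xi)\le\ell_{\sigma(u)}(\xi).$$
Thus the subspaces $\operatorname{span}\{e_u:\ell_{\sigma(u)}(\xi)\le r\}$ form a finite filtration of $\mathcal N$ that is stable under all $z_v$. By (c), its successive quotients are the spaces $\mathcal N_\sigma$ with bases $\{e_u:u\in Y_\sigma\}$.

On $\mathcal N_\sigma$, the operator $z_v$ is translation by $v$ if $v\in\sigma$. It is zero if $v\notin\sigma$, because $z_ve_u\ne0$ and $u+v\in C_\sigma$ force $v\in C_\sigma$. Since $\sigma$ is a basis of $\mathbb R^d$, we get
$$\sum_i\vartheta_i\mathcal N_\sigma=\sum_{v\in\sigma}z_v\mathcal N_\sigma .$$
The quotient of $\mathcal N_\sigma$ by this subspace has a basis indexed by the minimal points of $Y_\sigma$. The lemma follows from Lemma 3.1 and the right exactness of cokernels. ∎

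### 3.3. Antichains

Consider the pairs $(\sigma,c)$, where $\sigma\in\Sigma$ and $c\subseteq L-b$ is a coset of $\mathbb Z\sigma$. There are exactly $\operatorname{vol}(A)$ such pairs. Let $\mu(\sigma,c)$ be the number of minimal points of $Y_\sigma$ lying in $c$. Then
$$\operatorname{rank}M_A(\beta)\le\sum_{(\sigma,c)}\mu(\sigma,c).\tag{4}$$
Put
$$J(\sigma,c)=\operatorname{neg}(\sigma)\cup\{v\in\sigma:[u]_v\notin\mathbb Z\text{ for }u\in c\}.$$

**Lemma 3.3.**

1. $\mu(\sigma,c)\le w_{d-|J(\sigma,c)|}$.
2. *$\mu(\sigma,-b+\mathbb Z\sigma)=1$ for every $\sigma$.*
3. *At most one pair has $J(\sigma,c)=\emptyset$. For such a pair, $c=\mathbb Z\sigma$ and $b\in L\cap C_\sigma$.*

*Proof.* Write $J=J(\sigma,c)$. Every point $u\in Y_\sigma\cap c$ has support $\{v:[u]_v>0\}$ containing $J$. For $J\subseteq I\subseteq\sigma$, let $u_I$ be the unique point of $c$ whose coordinates lie in $(0,1]$ on $I$ and vanish off $I$.

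The points of $c\cap C_\sigma$ with support $I$ form the set $u_I+\mathbb NI$. They all have the same face $F(u)$, namely the smallest face containing $I$. By (3), either all or none of them lie in $Y$. Moreover, $u_{I'}\in u_I+\mathbb N\sigma$ whenever $I\subseteq I'$. Hence the minimal points of $Y_\sigma$ in $c$ are the $u_I$ for which $I$ is inclusion-minimal in
$$\mathcal U(\sigma,c)=\{I:\ J\subseteq I\subseteq\sigma,\ u_I\in Y\}.$$
These sets $I$ form an antichain in a Boolean lattice of rank $d-|J|$. Sperner's theorem gives (1).

Now let $c=-b+\mathbb Z\sigma$. By (a), $J$ contains every $v$ with $[b]_v\notin\mathbb N$. Hence
$$u_J+b\in\mathbb N\sigma+\mathbb ZJ\subseteq Q+\mathbb ZF(u_J).$$
So $J\in\mathcal U(\sigma,c)$, which proves (2).

Finally, $\operatorname{neg}(\sigma)=\emptyset$ means that $\xi\in\operatorname{int}C_\sigma$. This holds for at most one $\sigma$, and it implies $b\in C_\sigma$ by (a). This gives (3). ∎

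For $d=2$, (4) and Lemma 3.3 already recover the bound $\operatorname{vol}(A)+1$.

### 3.4. Proof of the inequality in Theorem A

Let $d\ge3$. We have $w_{d-2}<w_{d-1}$ and $w_d\le2w_{d-1}$. By (4) and Lemma 3.3,
$$\operatorname{rank}M_A(\beta)\le w_{d-1}\operatorname{vol}(A)+(w_d-w_{d-1})-|\Sigma|\,(w_{d-1}-1).$$
Also $w_d-w_{d-1}<2(w_{d-1}-1)$. For $d=3$ this reads $1<2$, and for $d\ge4$ it follows from $w_{d-1}\ge3$. So the inequality holds if $|\Sigma|\ge2$.

Suppose now that $\Sigma=\{\sigma\}$. Then every column of $A$ has nonnegative $\sigma$-coordinates with sum at most $1$. If all $\mu(\sigma,c)\le w_{d-1}$, Lemma 3.3(2) finishes the proof. We may therefore assume
$$b\in L\cap C,\qquad\mu(\sigma,\mathbb Z\sigma)>w_{d-1}.$$
In particular $b\notin\mathbb Z\sigma$. View $\Lambda=L/\mathbb Z\sigma$ as a subgroup of $(\mathbb Q/\mathbb Z)^\sigma$.

*No coordinate vanishes identically on $\Lambda$.* Suppose the coordinate $v$ does. Then $v$ is the only column with nonzero $v$-coordinate, so $Q=Q'\oplus\mathbb Nv$ with $Q'=\mathbb N(A\setminus\{v\})$. Since $[b]_v\in\mathbb N$, formula (3) shows that $I\in\mathcal U(\sigma,\mathbb Z\sigma)$ implies $I\setminus\{v\}\in\mathcal U(\sigma,\mathbb Z\sigma)$. The minimal sets thus avoid $v$. This gives $\mu(\sigma,\mathbb Z\sigma)\le w_{d-1}$, a contradiction.

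Let $B\subseteq\Lambda$ be the set of elements with at least two nonzero coordinates. Each element of $B$ has $\mu\le w_{d-2}\le w_{d-1}-1$. Treating the classes of $0$ and $-b$ separately, we obtain
$$\operatorname{rank}M_A(\beta)\le w_{d-1}\operatorname{vol}(A)+(w_d-2w_{d-1})+2-|B|.\tag{5}$$
This suffices if $|B|\ge3$, so assume $|B|\le2$.

Let $\Lambda'\subseteq\Lambda$ be generated by the elements with exactly one nonzero coordinate. It is supported on at most two coordinates, since otherwise $|B|\ge4$. Hence $\Lambda'\ne\Lambda$. Since $\Lambda\setminus\Lambda'\subseteq B$, we have
$$(|\Lambda|,|\Lambda'|)=(2,1),\quad(3,1),\quad\text{or}\quad(4,2).$$
In these three cases, $\Lambda'$ is supported on $0,0,1$ coordinates respectively, and $\Lambda/\Lambda'$ has order $r=2,3,2$.

Choose a column $a$ that generates $\Lambda/\Lambda'$. Every coordinate of $a$ outside the support of $\Lambda'$ is a positive multiple of $1/r$. The coordinates sum to at most $1$, so there are at most $r$ of these. Thus $d\le2,3,3$ in the three cases. It follows that $d=3$ and $|B|=2$. Since $w_3-2w_2=-1$, (5) again gives the strict inequality. ∎

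### 3.5. Proof of the inequality in Theorem A′

If $A$ is homogeneous, the $\sigma$-coordinates of any element of $L$ have integer sum. So for each $v\in\sigma$, at most one coset $c$ has $J(\sigma,c)\subseteq\{v\}$.

Suppose $\operatorname{neg}(\sigma)\neq\emptyset$, and put $m=[L:\mathbb Z\sigma]$. Then no coset has $J=\emptyset$, at most one has $|J|=1$, and some coset has $\mu=1$. The contribution of $\sigma$ to (4) is therefore $1$ if $m=1$. If $m\ge2$, it is at most
$$1+w_{d-1}+(m-2)w_{d-2}\le m(w_{d-2}+\epsilon_d).$$
Here we used that $w_{d-1}\le2w_{d-2}$, with strict inequality for even $d$.

At most one $\sigma$ has $\operatorname{neg}(\sigma)=\emptyset$. For this $\sigma$, at most $d$ cosets have $|J|\le1$, so it contributes at most $[L:\mathbb Z\sigma]\,w_{d-2}+d\,w_d$. Summing over $\sigma$ gives the claim. ∎

## 4. Optimality

Let $p\ge2$ and $k=\lfloor p/2\rfloor$. Choose distinct primes $q_T$, one for each $(k-1)$-element subset $T\subseteq\{1,\dots,p\}$. Put
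$$g_0=\prod_Tq_T,\qquad g_j=\prod_{T\ni j}q_T\quad(1\le j\le p).$$
For $I\subseteq\{1,\dots,p\}$, these integers satisfy:

- (i) if $|I|<k$, then some prime factor of $g_0$ divides every $g_j$ with $j\in I$;
- (ii) if $|I|=k$, then $\gcd(g_j:j\in I)=1$.

Let $e_0,\dots,e_p$ be the standard basis of $\mathbb Z^{p+1}$. Let $A$ have the columns
$$g_0e_0,\qquad e_j,\qquad e_j+g_je_0\qquad(1\le j\le p),$$
with corresponding variables $z$, $x_j$, $y_j$. The columns generate $\mathbb Z^{p+1}$ by (ii). Matrices of this shape with $g_1=\dots=g_p=1$ are the examples of [BF1].

The polytope $\Delta$ lies over the standard $p$-simplex. Its height is the affine function with values $g_0,\dots,g_p$ at the vertices. Hence
$$\operatorname{vol}(A)=g_0+g_1+\dots+g_p.$$

**Proposition 4.1.** *We have $\operatorname{rank}M_A(0)\ge w_p\,\phi(g_0)$, where $\phi$ is Euler's totient function.*

*Proof.* Fix a $k$-element set $I$ and a residue $r\in(\mathbb Z/g_0)^\times$. Expand
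$$\prod_{j\in I}\log(y_j+x_jt^{g_j})=\sum_{m\in\mathbb Z}\Phi_m(x,y)\,t^m,$$
with $\Phi_m=0$ for $m<0$. The left side is annihilated by $\partial_{x_j}-t^{g_j}\partial_{y_j}$ for all $1\le j\le p$. Therefore
$$\partial_{y_j}\Phi_m=\partial_{x_j}\Phi_{m+g_j}.$$
Let $f_s=z^s/\Gamma(s+1)$, so that $\partial_zf_s=f_{s-1}$. For $i\in\mathbb N$ put
$$\varphi_i=\sum_{m\equiv r\ (\mathrm{mod}\ g_0)}\Phi_{m+i}\,f_{m/g_0}.$$
By Cauchy's estimates, these series converge locally uniformly for $z$ and the $y_j$ near $1$ and the $x_j$ near $0$. They satisfy
$$\partial_z\varphi_i=\varphi_{i+g_0},\qquad\partial_{y_j}\varphi_i=\partial_{x_j}\varphi_{i+g_j}.$$
Consequently
$$\partial_z^{\,l}\partial_x^{\,\alpha}\partial_y^{\,\alpha'}\varphi_0=\partial_x^{\,\alpha+\alpha'}\varphi_{\,lg_0+\sum_j\alpha'_jg_j}.$$
The right side depends only on the $A$-degree of the operator on the left. So $I_A$ annihilates $\varphi_0$.

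Now write each logarithm as $\log y_j+\log(1+t^{g_j}x_j/y_j)$ and multiply out. By (i), a term containing some factor $\log y_j$ involves only powers $t^m$ with $\gcd(m,g_0)>1$. Such terms do not contribute to $\varphi_0$. Writing $g\cdot\alpha=\sum_{j\in I}g_j\alpha_j$, we get
$$\varphi_0=\sum_{\substack{\alpha\in\mathbb Z_{>0}^I\\ g\cdot\alpha\equiv r\ (\mathrm{mod}\ g_0)}}f_{g\cdot\alpha/g_0}\ \prod_{j\in I}\frac{(-1)^{\alpha_j-1}}{\alpha_j}\Big(\frac{x_j}{y_j}\Big)^{\alpha_j}.$$
Each term is annihilated by all Euler operators. Thus $\varphi_0$ is a solution of $M_A(0)$.

By (ii), the sum is nonempty, so $\varphi_0\ne0$. Different pairs $(I,r)$ involve disjoint sets of monomials in the $x_j$. We have therefore found $\binom pk\phi(g_0)$ linearly independent solutions. ∎

Let all the primes $q_T$ tend to infinity. Then $\phi(g_0)/g_0\to1$. Also $g_j/g_0\to0$ for $j\ge1$, because some $T$ omits $j$. Hence
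$$\liminf\frac{\operatorname{rank}M_A(0)}{\operatorname{vol}(A)}\ge w_p.$$
Taking $p=d-1$ completes the proof of Theorem A.

For Theorem A′, take $p=d-2$. Replace the column $g_0e_0$ by the two columns $e_{p+1}+g_0e_0$ and $e_{p+1}$, with variables $z$ and $z'$. The new matrix is homogeneous and has the same normalized volume. In the proof of Proposition 4.1, use
$$f_s=\frac{\sin\pi s}{\pi s}\Big(\frac z{z'}\Big)^s .$$
This is nonzero for the nonintegral values of $s$ that occur, and it satisfies $\partial_zf_s=\partial_{z'}f_{s-1}$. Then $\partial_z\varphi_i=\partial_{z'}\varphi_{i+g_0}$, and the rest of the argument is unchanged. This completes the proof of Theorem A′.

## 5. Duality

### 5.1. An invariant

Let $F$ be a face. Put $\theta_j=x_j\partial_j$, and let $\mathbb C[\theta_F]$ be the polynomial ring in the $\theta_j$ with $a_j\in F$. For a $D$-module $W$, define the $\mathbb C[\theta_F]$-module
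$$\rho_F(W)=W_F\Big/\sum_{a_j\notin F}x_jW_F .$$
The left derived functor $\mathbf L\rho_F$ is computed by the Koszul complex of these $x_j$ acting on $W_F$.

For $u\in\mathbb CF$, let $\mathcal O_u$ be the coordinate ring of the nonempty affine space $\{\theta:\sum_{a_j\in F}\theta_ja_j=-u\}$. These spaces are pairwise disjoint. So the multiplicities in a $\mathbb C[\theta_F]$-module $\bigoplus_u\mathcal O_u^{\,m_u}$ are determined by its isomorphism class.

**Lemma 5.1.** *Let $N^\bullet$ be a bounded complex of graded $R$-modules whose cohomology modules are finitely generated $S$-modules. Let $e=d-\dim\mathbb CF$. Then*
$$H^0\,\mathbf L\rho_FK(N^\bullet)\cong\bigoplus_{u\in\mathbb CF}\mathcal O_u^{\,m_u},\qquad m_u=\sum_{i=0}^e\binom ei\dim\big(H^i(N^\bullet)_F\big)_u .$$

*Proof.* The localized terms of $K(N^\bullet)$ are sums of modules $\mathbb C[x]\otimes N^i_F$. They are free over $\mathbb C[x]$, so $\mathbf L\rho_F$ can be computed termwise.

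For $\alpha$ supported on $F$, we have $x^\alpha\otimes m=x^\alpha\partial^\alpha\otimes\partial^{-\alpha}m$, and the operators $x^\alpha\partial^\alpha$ form a basis of $\mathbb C[\theta_F]$. Hence $\rho_F(D\otimes_RN^i)=\mathbb C[\theta_F]\otimes N_F^i$. Under this identification,
$$\mathbf L\rho_FK(N^\bullet)=\bigoplus_{u\in\mathbb C^d}K_u\otimes_{\mathbb C}(N_F^\bullet)_u,$$
where $K_u$ is the Koszul complex over $\mathbb C[\theta_F]$ of the $d$ affine forms $\sum_{a_j\in F}a_{ij}\theta_j+u_i$.

If $u\notin\mathbb CF$, then $K_u$ is exact. If $u\in\mathbb CF$, a change of basis turns these forms into a regular sequence defining $\mathcal O_u$, followed by $e$ zeros. In that case $H^{-i}(K_u)\cong\mathcal O_u^{\binom ei}$. The Künneth formula finishes the proof. ∎

Since $\rho_F$ is right exact, for an $A$-set $X$ we obtain
$$\rho_F(H(X))\cong\bigoplus_{u\in\mathsf E_F(X)}\mathcal O_u.\tag{6}$$
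Together with Proposition 2.2, this extends Saito's classification [Sa1] to $A$-sets:
$$H(X)\cong H(X')\iff\mathsf E_F(X)=\mathsf E_F(X')\text{ for all faces }F.\tag{7}$$

### 5.2. Three known facts

Let $N=\mathbb C[Q-\beta]$ and $M=M_A(\beta)$. Let $\omega_R$ be the free $R$-module generated in degree $\varepsilon=\sum_ja_j$. Put
$$N^\dagger=\mathbf R\!\operatorname{Hom}_R(N,\omega_R)[n-d],\qquad\Omega^i=H^i(N^\dagger)=\operatorname{Ext}_R^{n-d+i}(N,\omega_R).$$
The $\Omega^i$ are finitely generated graded $S$-modules, and they vanish for $i<0$.

**(F1) Euler–Koszul duality** [MMW, §§5–6]. The cohomology of $K(N)$ is holonomic, and $K(N)^*\simeq K(N^\dagger)$. In particular, $K(N^\dagger)$ has no cohomology in negative degrees, and $H^0K(N^\dagger)=M^*$.

The normalization can be checked on a free resolution of $N$. The functor $(-)^*$ is $\mathbf R\!\operatorname{Hom}_D(-,D)[n]$, followed by the anti-automorphism $x\mapsto-x$, $\partial\mapsto\partial$. This anti-automorphism sends $E_i+u_i$ to $-(E_i+\varepsilon_i-u_i)$, and Koszul complexes are self-dual.

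**(F2) The rank-jump criterion** [MMW, Theorem 1.1]. In our grading, $\beta$ is rank-jumping if and only if it lies in the Zariski closure of the set of degrees of $\bigoplus_{i<d}H^i_{\mathfrak m}(S)$, where $\mathfrak m=(\partial_1,\dots,\partial_n)$.

By local duality, the degrees of $\Omega^i$ are the points $\beta-u$, where $u$ is a degree of $H_{\mathfrak m}^{d-i}(S)$. Fix prime filtrations of the $\Omega^i$. Then $\beta$ is rank-jumping if and only if some $\Omega^i$ with $i>0$ has a resonant factor.

**(F3) Top local cohomology.** The Ishida complex [MS, §13.3] gives $H^d_{\mathfrak m}(S)=\mathbb C[L]/\sum_G\mathbb C[Q+\mathbb ZG]$, where $G$ runs over the facets. By local duality, $\Omega^0=\mathbb C[X^*]$ for the $A$-set
$$X^*=\{u\in L+\beta\;:\;\beta-u\notin Q+\mathbb ZG\text{ for every facet }G\}.$$

### 5.3. Proof of Theorem B

**Suppose $\beta$ is not rank-jumping.** By (F2) and Lemma 2.1, $K(\Omega^i)$ is exact for $i>0$. By (F1) and (F3), it follows that $M^*\cong H(X^*)$.

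Let $u\in\mathbb CF\cap(L+\beta)$, and let $f$ be a large multiple of $\sum_{a\in F}a$. If $G\not\supseteq F$, then $h_G(\beta-u-f)<0$, so $\beta-u-f\notin Q+\mathbb ZG$. If $G\supseteq F$, then $\beta-u-f\in Q+\mathbb ZG$ exactly when $-u\in\mathsf E_G(\beta)$. Hence $\mathsf E_F(X^*)=\mathsf E_F^*(\beta)$. The theorem in this case follows from (7).

**Suppose $\beta$ is rank-jumping.** We will find a face $F$ for which $\rho_F(M^*)$ has a multiplicity at least $2$. By (6), this shows that $M^*\not\cong M_A(\gamma)$ for every $\gamma$. For $d=2$ and $F=\emptyset$, this is Walther's obstruction that the dual has two independent polynomial solutions [Wa].

Among all resonant factors $\mathbb C[u+\mathbb NF]$ of the modules $\Omega^i$ with $i>0$, choose one with $F$ maximal. Say it occurs in $\Omega^l$. Then $(\Omega^l_F)_u\ne0$. Put $e=d-\dim\mathbb CF$.

We claim that $1\le l\le e-1$. The module $\Omega^l$ vanishes at the generic point of $\operatorname{Spec}S$, so $F\ne A$. Let $\mathfrak p\subset R$ be the prime corresponding to $F$. It has height $n-d+e$. The domain $S_{\mathfrak p}$ has depth at least $1$. By the Auslander–Buchsbaum formula, its projective dimension over $R_{\mathfrak p}$ is at most $n-d+e-1$. Since $\Omega^l_{\mathfrak p}\ne0$, the claim follows.

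Put $\mathcal K=K(N^\dagger)$. By Lemma 5.1, the multiplicity of $\mathcal O_u$ in $H^0\mathbf L\rho_F\mathcal K$ is at least $\binom el\ge2$. It remains to prove that
$$\rho_F(M^*)\cong H^0\mathbf L\rho_F\mathcal K.\tag{8}$$

Let $a_j\notin F$, and consider a factor $\mathbb C[u'+\mathbb NF']$ of some $\Omega^i$ with $i>0$. If $F'\supseteq F\cup\{a_j\}$, the factor is nonresonant by the maximality of $F$. Otherwise it vanishes after localizing at $F$ and inverting $\partial_j$. Hence $K(\Omega^i)_F[\partial_j^{-1}]$ is exact for all $i>0$.

For $k>0$, the module $H^k(\mathcal K)$ has a finite filtration by subquotients of the modules $H^{k-i}K(\Omega^i)$ with $i\ge k$. Therefore every $\partial_j$ with $a_j\notin F$ acts locally nilpotently on $H^k(\mathcal K)_F$. By Kashiwara's lemma, this module is free over $\mathbb C[x_j:a_j\notin F]$. So $\mathbf L\rho_FH^k(\mathcal K)$ is concentrated in degree $0$.

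It follows that $\mathbf L\rho_F(\tau^{\ge1}\mathcal K)$ is concentrated in degrees at least $1$. By (F1) there is a distinguished triangle
$$M^*\to\mathcal K\to\tau^{\ge1}\mathcal K\xrightarrow{+1}.$$
Applying $\mathbf L\rho_F$ and taking $H^0$ gives (8). ∎

### 5.4. Proof of Corollary C

First note that allowing other matrices adds no possibilities. As an $R$-module, a GKZ system for a matrix $A'$ has support $V(I_{A'})$, while $M_A(\beta)^*$ has support $V(I_A)$. An isomorphism between them forces $I_{A'}=I_A$. Then $A$ and $A'$ have the same row space and define the same family of systems.

Omitting the sign change adds no possibilities either. An isomorphism would then give $V(I_{A'})=-V(I_A)$, so $(-1,\dots,-1)$ would lie in the torus of $V(I_A)$. In that case $I_{A'}=I_A$, and $x\mapsto-x$ preserves every $M_A(\gamma)$.

**(1)** This is now immediate from Theorem B.

**(2)** Take
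$$A=\begin{pmatrix}3&0&1&2\\0&1&1&1\end{pmatrix}.$$
The ring $S$ is free over $\mathbb C[t_1^3,t_2]$ with basis $1,\ t_1t_2,\ t_1^2t_2$. It is therefore Cohen–Macaulay, and no parameter is rank-jumping.

For the facet $G=\{a_1\}$ we have
$$Q+\mathbb ZG=(3\mathbb Z\times\{0\})\cup(\mathbb Z\times\mathbb Z_{>0}).$$
So $\mathsf E_G(\gamma)$ consists of one coset of $\mathbb ZG$ if $\gamma_2=0$, of three cosets if $\gamma_2\in\mathbb Z_{>0}$, and is empty otherwise. But if $\beta_2=0$, then $\mathsf E_G^*(\beta)$ consists of exactly two cosets. By Theorem B, the dual is not a GKZ system for any $\beta$ on this line.

The same count applies to the homogeneous matrix
$$\begin{pmatrix}1&1&0&0&0\\0&3&0&1&2\\0&0&1&1&1\end{pmatrix},$$
with $G=\{a_1,a_2\}$ and $\beta_3=0$. Rank-jumping parameters form a set of codimension at least two [MMW, §9], so a general such $\beta$ is a counterexample.

**(3)** The hypothesis says that $Q+\mathbb ZG=\{u\in L:h_G(u)\ge0\}$ for every facet $G$. If $u\in\mathbb CF\cap(L+\beta)$, then $h_G(\beta)\in\mathbb Z$ for all facets $G\supseteq F$. Thus $u\in\mathsf E_F^*(\beta)$ if and only if all these integers are negative.

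Choose $\zeta\in L$ such that $h_G(\zeta)>0$ when $h_G(\operatorname{Re}\beta)<0$, and $h_G(\zeta)<0$ for all other facets. To find one, take a rational point near $-\operatorname{Re}\beta-\delta\varepsilon$ for small $\delta>0$ and clear denominators. Also choose a conductor element $q\in Q$, so that $q+(C\cap L)\subseteq Q$. Put $\gamma=-\beta+m\zeta$ for a large integer $m$.

Let $u\in\mathbb CF\cap(L+\beta)$. Then $u+\gamma\in L$, and $h_G(u+\gamma)=h_G(\gamma)$ for all $G\supseteq F$. There are two cases.

- If $h_G(\beta)\ge0$ for some $G\supseteq F$, then $h_G(\gamma)<0$. Hence $u\notin\mathsf E_F(\gamma)$.
- Otherwise $h_G(\gamma)\ge h_G(q)$ for all $G\supseteq F$. Adding a suitable element of $\mathbb NF$ moves $u+\gamma$ into $q+(C\cap L)\subseteq Q$. Hence $u\in\mathsf E_F(\gamma)$.

Thus $\mathsf E_F(\gamma)=\mathsf E_F^*(\beta)$ for every face $F$, and Theorem B applies. ∎
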